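# A short proof of Zarhin's theorem on the Brauer group of a surface over a finite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective surface over a finite field of odd characteristic. Zarhin constructed a nondegenerate alternating pairing on the 2-part of $\operatorname{Br}(X)$ modulo its divisible subgroup, assuming that $\bar X$ lifts to characteristic zero and that $\operatorname{NS}(\bar X)$ has no 2-torsion. We give a short proof that needs no lifting, no comparison with topology and no Steenrod operations. The parity statement behind the theorem follows from the fact that the symmetric square of an affine surface is an affine fourfold, and so has no cohomology in degree 5.

## 1. Introduction

Let $k$ be a finite field of characteristic $p$, with Frobenius $\sigma\in\operatorname{Gal}(\bar k/k)$. Let $X$ be a smooth projective geometrically connected surface over $k$, and put $\bar X=X\otimes\bar k$. For an abelian group $A$, write $A(\ell)$ for its $\ell$-primary part. Write $A_{\rm nd}$ for the quotient of $A$ by its maximal divisible subgroup (this is $A_{\rm DIV}$ in [Z2]). The group $\operatorname{Br}(X)=H^2(X,\mathbb G_m)$ is torsion, so $\operatorname{Br}(X)_{\rm nd}(\ell)=\operatorname{Br}(X)(\ell)_{\rm nd}$.

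**Theorem.** *Let $\ell\ne p$ be a prime with $\operatorname{NS}(\bar X)(\ell)=0$. Then $\operatorname{Br}(X)_{\rm nd}(\ell)$ is finite and carries a natural nondegenerate alternating pairing with values in $\mathbb Q_\ell/\mathbb Z_\ell$. In particular, its order is a square.*

The main theorem of Zarhin's paper [Z2, Theorem 3] is the case $\ell=2$, under the additional hypothesis that $\bar X$ lifts to characteristic zero. Our pairing is given by the same formula as his.

### Previous results

Artin and Tate [Ta] constructed a nondegenerate skew-symmetric pairing on $\operatorname{Br}(X)_{\rm nd}(\ell)$, and Tate asked whether it is alternating.

Zarhin [Z2] uses a pairing from his earlier paper [Z1]. He deduces that it is alternating from the congruence $x\cdot x\equiv x\cdot K \pmod 2$ on $H^2(\bar X,\mathbb Z_2(1))$, where $K$ is the canonical class. To prove the congruence he lifts $\bar X$, transports $K$ to the generic fibre, and compares with singular cohomology. He then applies Wu's theorem on Steenrod squares and Stiefel–Whitney classes.

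Later work removed his hypotheses.

* Urabe [U] proved a Wu formula in étale cohomology and deduced that $\operatorname{Br}(X)_{\rm nd}(2)$ has square order whenever $p\neq2$.
* Liu, Lorenzini and Raynaud [LLR] proved that $\operatorname{Br}(X)$ has square order if it is finite. They use the work of Poonen and Stoll on Tate–Shafarevich groups; see also Geisser [G].
* Feng [F] proved that the Artin–Tate pairing is always alternating for $p\ne2$. Carmeli and Feng [CF] settled $p=2$.

The proofs in [Z2], [U], [F] and [CF] all rest on Steenrod squares and a version of Wu's theorem. Further étale Wu theorems are proved in [B] and [CSZ].

### What is new

The contribution is the proof; the statement is already covered by the later work above. We replace the whole passage through characteristic zero and Wu's theorem by one short lemma.

The idea is to remove a curve congruent to $K$ modulo 2, leaving an *affine* surface $U$. On the blow-up of $U\times U$ along the diagonal, the class that computes self-intersections then has the form $z+\tau^*z$, where $\tau$ exchanges the factors. This is because the obstruction lies in $H^5$ of an affine fourfold. Each self-intersection is therefore a sum of two equal terms. I have not found this argument in the literature.

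The transfer sequence we use comes from Smith theory. The diagonal also underlies the classical proof of Wu's theorem, and Totaro [To] relates the same blow-up to Steenrod squares. The formula for the pairing and the reduction of alternation to evenness are due to Zarhin [Z1, §§3.3–3.4]; see also [EJ, §2]. We prove these in full in Section 3, where nondegeneracy becomes a single double-dual computation. No result of [Z1] or [Z2] is used.

### Standard tools

All cohomology is étale. We use Bertini's theorem, the Kummer and Hochschild–Serre sequences, and Poincaré duality with its trace map $\int$ and projection formula. We also use three textbook facts about varieties over an algebraically closed field of characteristic $\neq 2$. For a closed subset $D\subset T$ with complement $j\colon T\smallsetminus D\to T$, write $H^i(T,D)=H^i(T,j_!\mathbb F_2)$.

* **(A) Artin vanishing** [M, VI.7]. If $T$ is affine and $\mathcal F$ is a torsion sheaf, then $H^i(T,\mathcal F)=0$ for $i>\dim T$.
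* **(B) Excision.** If $f\colon T'\to T$ is proper and is an isomorphism over $T\smallsetminus D$, then $H^i(T',f^{-1}D)=H^i(T,D)$. This is immediate from proper base change [M, VI.2].
* **(C) Definition of Chern classes** [M, VI.10]. On the bundle of lines in a rank 2 vector bundle $N$, the class $\xi=c_1(\mathcal O(-1))$ satisfies $\xi^2=c_1(N)\,\xi+c_2(N)$ modulo 2.

## 2. Evenness

In this section the ground field is algebraically closed of characteristic $\ne2$, and cohomology has coefficients $\mathbb F_2$.

**Lemma.** *Let $U$ be a smooth connected affine surface with $c_1(T_U)=0$ in $H^2(U)$. Then $\int_U u^2=0$ for every $u\in H^2_c(U)$.*

*Proof.* Let $Y$ be the blow-up of $U\times U$ along the diagonal. Its exceptional divisor $E$ is the bundle of lines in $T_U$. The class $e=[E]\in H^2(Y)$ restricts on $E$ to $\xi=c_1(\mathcal O(-1))$.

Exchanging the factors gives an involution $\tau$ of $Y$ with fixed locus $E$. So $q\colon Y\to Z=Y/\tau$ is a double cover ramified along $E$, and we identify $E$ with its image in $Z$. As for any such cover, the anti-invariant part of $q_*\mathcal O_Y$ is a line bundle whose pullback is $\mathcal O_Y(-E)$: it is generated locally by an anti-invariant equation of $E$. Hence $e=q^*d$ for some $d\in H^2(Z)$.

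We claim that
$$
e^2=z+\tau^*z\qquad\text{for some } z\in H^4(Y). \tag{1}
$$
We have $c_1(T_U)=0$ by hypothesis, and $c_2(T_U)\in H^4(U)=0$ by (A). So (C) gives $d^2|_E=\xi^2=0$, and $d^2$ lifts to $H^4(Z,E)$.

Over $Z\smallsetminus E$ the cover is étale, and there we have the exact sequence
$$
0\to\mathbb F_2\to q_*\mathbb F_2\xrightarrow{\ \rm tr\ }\mathbb F_2\to0,
$$
where $\rm tr$ sums over the two sheets. Extending by zero to $Z$ and taking cohomology gives an exact sequence
$$
H^4(Y,E)\xrightarrow{\ \rm tr\ }H^4(Z,E)\longrightarrow H^5(Z,E).
$$
Now $S=(U\times U)/\tau$ is affine of dimension 4. The map $Z\to S$ is proper and is an isomorphism away from the diagonal $\Delta\subset S$, whose preimage is $E$. By (B) and (A),
$$
H^5(Z,E)=H^5(S,\Delta)=0 .
$$
The lift of $d^2$ is therefore a trace. Since $q^*\circ{\rm tr}=1+\tau^*$, pulling back to $Y$ proves (1).

Let $y\in H^4_c(Y)$ be the pullback of the exterior product $u\times u\in H^4_c(U\times U)$. Then $\tau^*y=y$, and $y|_E$ is the pullback of $u^2$. Since $\xi$ has odd degree on the fibres of $E\to U$, the projection formula and (1) give
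$$
\int_U u^2=\int_E y\,\xi=\int_Y y\,e^2=\int_Y yz+\int_Y\tau^*(yz)=2\int_Y yz=0.\qquad\square
$$

**Corollary.** *Let $\bar X$ be a smooth connected projective surface with canonical class $K$. If $x\in H^2(\bar X,\mathbb F_2)$ satisfies $x\cdot K=0$, then $x\cdot x=0$.*

*Proof.* Choose a divisor $A$ with $K+2A$ very ample. By Bertini's theorem there is a smooth connected curve $C\in|K+2A|$. Its complement $U$ is affine.

We have $K=[C]$ in $H^2(\bar X)$. Hence $c_1(T_U)=K|_U=0$. Also, the restriction of $x$ to $H^2(C)=\mathbb F_2$ is $x\cdot K=0$. So $x$ comes from a class $u\in H^2(\bar X,C)=H^2_c(U)$, and the Lemma gives $x\cdot x=\int_Uu^2=0$. $\square$

## 3. Proof of the Theorem

Put
$$
H=H^2(\bar X,\mathbb Z_\ell(1)),\qquad V=H\otimes\mathbb Q_\ell,\qquad \Lambda=\mathbb Q_\ell/\mathbb Z_\ell(1).
$$
The intersection form on $V$ is symmetric, nondegenerate and $\sigma$-invariant. For a $\mathbb Z_\ell$-submodule $N\subset V$, let
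$$
N^\vee=\{v\in V: v\cdot N\subset\mathbb Z_\ell\}.
$$
If $N$ is finitely generated, then $N^{\vee\vee}=N$, as one sees by extending a basis of $N$ to a basis of $V$.

**Step 1. The lattice.** The Kummer sequence shows that $H$ is an extension of the torsion-free Tate module $T_\ell\operatorname{Br}(\bar X)$ by $\operatorname{NS}(\bar X)\otimes\mathbb Z_\ell$. By our hypothesis, $H$ is therefore free of finite rank, and $H\subset V$.

The cohomology sequence of $\mathbb Z_\ell(1)\to\mathbb Q_\ell(1)\to\Lambda$ now shows that $H^1(\bar X,\Lambda)$ is divisible and that $V/H$ is a subgroup of finite index in $H^2(\bar X,\Lambda)$. By Poincaré duality the latter group is $\operatorname{Hom}_{\mathbb Z_\ell}(H,\mathbb Q_\ell/\mathbb Z_\ell)$. This is divisible, so it has no proper subgroup of finite index. Thus
$$
V/H=H^2(\bar X,\Lambda)=\operatorname{Hom}_{\mathbb Z_\ell}(H,\mathbb Q_\ell/\mathbb Z_\ell).
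$$
In particular, $H^\vee=H$.

**Step 2. The group.** The Kummer and Hochschild–Serre sequences give surjections
$$
\operatorname{Br}(X)(\ell)\ \twoheadleftarrow\ H^2(X,\Lambda)\ \twoheadrightarrow\ (V/H)^\sigma .
$$
Their kernels are $\operatorname{Pic}(X)\otimes\mathbb Q_\ell/\mathbb Z_\ell$ and $H^1(\bar X,\Lambda)/(1-\sigma)$. Both are divisible, hence direct summands, so both maps become isomorphisms after applying $(-)_{\rm nd}$.

We have $(V/H)^\sigma=M/H$, where
$$
M=\{v\in V: v-\sigma v\in H\}.
$$
The subgroup $(H+V^\sigma)/H$ is divisible. The quotient $M/(H+V^\sigma)$ is finite, because $1-\sigma$ embeds it in the torsion subgroup of $H/(1-\sigma)H$. We obtain a canonical isomorphism of finite groups
$$
\operatorname{Br}(X)_{\rm nd}(\ell)\cong M/(H+V^\sigma). \tag{2}
$$

**Step 3. The pairing is alternating.** For $v,w\in M$, define
$$
\langle v,w\rangle=(v-\sigma v)\cdot w \ \bmod \mathbb Z_\ell .
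$$
Let $x=v-\sigma v\in H$. Since $\sigma$ is an isometry and fixes the canonical class $K$,
$$
x\cdot x=2\,(v-\sigma v)\cdot v,\qquad x\cdot K=0 .
$$
Then $x\cdot x\in2\mathbb Z_\ell$. For odd $\ell$ this is trivial, and for $\ell=2$ it is the Corollary applied to $x \bmod 2$. Hence $\langle v,v\rangle=0$.

**Step 4. Its kernel is $H+V^\sigma$.** Let $N=(1-\sigma)H=(1-\sigma^{-1})H$. The adjoint of $1-\sigma$ is $1-\sigma^{-1}$, and $H=H^\vee$, so $M=N^\vee$. Hence $M^\vee=N$. For $v\in M$ this gives
$$
\langle v,M\rangle=0\iff(1-\sigma)v\in(1-\sigma)H\iff v\in H+V^\sigma .
$$

An alternating pairing has equal left and right kernels. So by (2), our pairing descends to a nondegenerate alternating pairing on $\operatorname{Br}(X)_{\rm nd}(\ell)$. It is natural, since neither (2) nor the formula for the pairing involves a choice.

Finally, a finite abelian $\ell$-group with such a pairing has square order. Take $a$ of maximal order $n$, and $a'$ with $\langle a,a'\rangle$ of order $n$. They span a subgroup $(\mathbb Z/n)^2$ on which the pairing is nondegenerate. This subgroup is an orthogonal direct summand, and we conclude by induction. $\blacksquare$

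**Remark.** The Corollary also gives the full formula $x\cdot x=x\cdot K$ on $H^2(\bar X,\mathbb F_2)$ for every smooth projective surface in characteristic $\ne2$. This was left open in [Z2] and proved in [U]. Indeed, the linear form $x\mapsto x\cdot x$ vanishes on the kernel of $x\mapsto x\cdot K$, so it is either zero or equal to that form. On the blow-up of $\bar X$ at a point it is nonzero, so the formula holds there. Pulling back to the blow-up preserves both $x\cdot x$ and $x\cdot K$, so it holds on $\bar X$.
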